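\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\inn}{\mathrm{Inn}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ibr}{\mathrm{IBr}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\dz}{\mathrm{dz}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\title{A Short Proof that $Sp_6(2^a)$ and $Sp_4(2^a)$ are ``Good'' for the Alperin--McKay and Blockwise Alperin Weight Conjectures}
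\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The McKay and Alperin weight conjectures, and their blockwise forms, have been reduced to lists of conditions on finite simple groups. Schaeffer Fry verified these conditions for $Sp_6(2^a)$ and $Sp_4(2^a)$ at odd primes by working through the generic character tables and decomposition matrices. We give a short proof of this theorem, including the exceptional cases $Sp_6(2)$ and $A_6$. It rests on a single map, defined on characters of three explicit normalizers, and needs no generic character table, decomposition numbers or machine computation.

\textit{Keywords:} Alperin--McKay conjecture, Alperin weight conjecture, Inductive conditions, Symplectic groups, Basic sets
\end{abstract}

\section{Introduction: The Conjectures and the Inductive Conditions}

Several central conjectures about a finite group $G$ and a prime $\ell$ predict that characters of $G$ can be counted inside normalizers of $\ell$-subgroups. According to the McKay conjecture, $G$ and the normalizer of a Sylow $\ell$-subgroup have equally many irreducible characters of degree prime to $\ell$. The Alperin--McKay (AM) conjecture asks the same of the height-zero characters in a block and in its Brauer correspondent.

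A \emph{weight} $(Q,\mu)$ consists of an $\ell$-subgroup $Q$ and a defect-zero character $\mu$ of $N_G(Q)/Q$. This forces $Q$ to be \emph{radical}, that is, $Q=O_\ell(N_G(Q))$. The weight belongs to the block of $G$ induced from the block of $N_G(Q)$ containing $\mu$. Alperin's weight conjecture (AWC) predicts that there are as many classes of weights as irreducible Brauer characters, and its blockwise form (BAWC) predicts this for each block.

Each of the four conjectures holds at $\ell$ provided that all simple groups are ``good'' for it at $\ell$. These reductions are due to Isaacs, Malle and Navarro \cite{IMN}, Navarro and Tiep \cite{NT}, and Sp\"ath \cite{SpAM,SpBAW}. An early verification of all four sets of conditions is the following theorem of Schaeffer Fry \cite[Theorem 1.1]{SF}, for which we give a new proof.

\begin{theorem}\label{thm:main}
Let $S$ be $Sp_6(2^a)$ with $a\geq1$ or $Sp_4(2^a)$ with $a\geq2$. At every odd prime, $S$ is good for the McKay conjecture, the AM conjecture, the AWC and the BAWC. In addition, $Sp_6(2)$ is good for the AM conjecture at the prime $2$, and $Sp_4(2)'\cong A_6$ is good for it at every prime.
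\end{theorem}

The proof in \cite{SF} defines bijections family by family for ten types of radical subgroup. It checks equivariance and block induction against generic character tables, describes the Brauer characters by decomposition matrices, and treats the two small groups by computer. Parts of the theorem have since been placed in more general settings. See \cite{CS17} for the McKay condition in type $C$, \cite{Ma14} for abelian Sylow subgroups, \cite{Den} for alternating groups at the prime $2$, and \cite{Li,Zh} for the weight condition for $Sp_{2n}(2^a)$. We use none of these results.

Blocks with cyclic defect groups are covered by a general theorem of Koshitani and Sp\"ath \cite{KS}, which comes from Dade's theory of such blocks. For the other blocks, our argument has three parts.
\begin{itemize}
\item The normalizer of a noncyclic abelian radical subgroup has the form $(Z\rtimes W')\times K$, where $Z$ is abelian, $W'$ is a small Weyl group and $K$ is trivial or $SL_2(q)$. One map $\Omega$ sends the relevant characters of these groups to characters of $G$.
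\item With one exception, an automorphism stabilizing one of the Lusztig series involved fixes all its members and all their local counterparts. This gives equivariance. Block induction then follows by comparing defects.
\item The image of $\Omega$ contains both the height-zero characters and a basic set of each block. As $\out(G)$ is cyclic, a basic set determines the action on Brauer characters.
\end{itemize}

The shape of $\Omega$ goes back to Brou\'e, Malle and Michel \cite{BMM} and to Malle \cite{Ma07,Ma14}; a close blockwise relative appears in \cite{CSS}. The use of a basic set is an instance of Brauer's permutation lemma, and a stronger form is applied to the weight condition by Zhang \cite{Zh}. The radical subgroups are known from \cite{AF,An,SF}, and Lemma \ref{lem:ext} is a version of \cite[Lemma 6.1]{SpBAW} and \cite[Lemma 5.6]{SF}. We prove what we need of these directly.

Section \ref{sec:prelim} states the general results that we quote. For $Sp_6(2)$ and $A_6$ we also read off ordinary characters from \cite{Atlas}, and the blocks and the number of Brauer characters in one block from \cite{ModAtlas}.

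\section{Preliminaries and Quoted Results}\label{sec:prelim}

Our reference for blocks is \cite{Nav}. For a finite group $H$, we write $\dz(H)$ for its defect-zero characters and $\irr_0(H|D)$ for the height-zero characters in its blocks with defect group $D$. The block containing $\chi$ is $\bl(\chi)$. For $\chi\in\irr(H)$ put
\[d(\chi):=|H|_\ell/\chi(1)_\ell .\]
The largest value of $d$ on a block $B$ is the order of its defect groups, and it is attained exactly on the set $\irr_0(B)$ of height-zero characters. A block is called \emph{cyclic} if its defect groups are cyclic or trivial. The sum of the elements of a subset $\K\subseteq H$ is $\K^+$, and $\ast$ denotes reduction modulo a prime ideal above $\ell$.

\subsection{The Conditions}

Let $G$ be the universal covering group of a nonabelian simple group $S$, and let $Q$ be an $\ell$-subgroup of $G$. Suppose that $\chi\in\irr(G)$ and $\chi'\in\irr(N_G(Q))$ lie over the same character $\nu$ of $Z(G)$, and use bars for images modulo $\ker\nu$. We call $\chi$ and $\chi'$ \emph{compatible} if there is a finite group $A\unrhd\ov G$ such that:
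\begin{itemize}
\item[(C1)] $A$ induces $\aut(G)_\chi$ on $\ov G$, and $C_A(\ov G)=Z(A)$ is an $\ell'$-group;
\item[(C2)] $\chi$ and $\chi'$ have extensions $\wt\chi$ to $A$ and $\wt\chi'$ to $N_A(\ov Q)$ lying over the same character of $Z(A)$;
\item[(C3)] $\bl(\wt\chi|_J)=\bl(\wt\chi'|_{N_J(\ov Q)})^J$ whenever $\ov G\leq J\leq A$.
\end{itemize}
The same definition applies to Brauer characters. In the formulation of \cite[Definitions 3.2 and 6.2]{KS}, the following statements make $S$ good for the AM conjecture and, when $\ell\nmid|Z(G)|$, for the BAWC.
\begin{itemize}
\item[(AM)] Each noncentral defect group $D$ has a characteristic subgroup $Q\not\leq Z(G)$ for which there is an $\aut(G)_D$-equivariant bijection $\irr_0(G|D)\to\irr_0(N_G(Q)|D)$, $\chi\mapsto\chi'$, such that $\bl(\chi')^G=\bl(\chi)$ and $\chi,\chi'$ are compatible.
\item[(AW)] There is an $\aut(G)$-equivariant, block-preserving bijection $\phi\mapsto(Q,\mu)$ from $\ibr(G)$ to the classes of weights, such that $\phi$ is compatible with the Brauer character of $N_G(Q)$ given by $\mu$. For $Q=1$ the two extensions are to be equal.
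\end{itemize}
Both can be checked one $\aut(G)$-orbit of blocks at a time. They refine the conditions for the McKay conjecture and the AWC \cite{SpAM,SpBAW}, so they are all that we have to prove.

\begin{theorem}[{\cite[Theorem 1.1]{KS}}]\label{thm:cyclic}
For odd $\ell$, the inductive AM condition (with local subgroup $N_G(D)$) and the inductive BAWC condition hold for all cyclic blocks.
\end{theorem}

A block with defect group $D$ always has a weight $(D,\mu)$, given by a character of its Brauer correspondent that is trivial on $D$. We need a partial converse.

\begin{lemma}\label{lem:cycwt}
Let $\ell$ be odd and let $(Q,\mu)$ be a weight of a finite group $H$ with $Q$ cyclic. Then $Q$ is a defect group of $\bl(\mu)^H$.
\end{lemma}
\begin{proof}
Put $N=N_H(Q)$ and $C=C_H(Q)$, and let $\xi\in\irr(C/Q)$ lie under $\mu$. Since $N/C$ is cyclic, $\mu(1)=|N:N_\xi|\xi(1)$. As $\mu\in\dz(N/Q)$, it follows that $\xi\in\dz(C/Q)$ and $\ell\nmid|N_\xi:C|$. Now apply Brauer's extended first main theorem.
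\end{proof}

\subsection{The Groups}

Let $q=2^a$ and $n\in\{2,3\}$, with $(n,q)\neq(2,2)$, and let $\ell$ be an odd prime dividing $|Sp_{2n}(q)|$. If $\ell\nmid q^2-1$, then $\ell$ divides just one of $q^2+1$ and $q^2\pm q+1$. A Sylow $\ell$-subgroup then lies in a cyclic torus, and Theorem \ref{thm:cyclic} applies to every block. Until Theorem \ref{thm:generic} we therefore assume that
\[\ell\mid q-\epsilon,\qquad\epsilon\in\{\pm1\}.\]
As usual, $GL^\epsilon$ means $GL$ or $GU$ according to the sign.

Let $\bG=Sp_{2n}(\ov\F_2)$, with symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$. We write elements of the diagonal torus $\bT$ as $(t_1,\dots,t_n)$, where $t_j$ is the eigenvalue on $e_j$. Since the characteristic is $2$, the permutation matrices in $\bG$ form a copy $W=C_2\wr\Sym_n$ of the Weyl group. Its central involution is $w_0=\prod_j(e_j\,f_j)$.

Let $\sigma$ square all matrix entries. For $n=2$, let $\gamma$ be the exceptional graph endomorphism, with $\gamma^2=\sigma$. It stabilizes $\bT$ and $W=N_\bG(\bT)^\sigma$, fixes $w_0$, and interchanges the two classes of reflections. Let $F=\sigma^a$ if $\epsilon=1$, and let $F$ be $\sigma^a$ followed by conjugation by $w_0$ if $\epsilon=-1$. We work with
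\[G:=\bG^F\cong Sp_{2n}(q),\qquad T:=\bT^F=\{t\in\bT: t^{q-\epsilon}=1\},\qquad W\leq G.\]

Let $\Gamma\leq\aut(G)$ be the cyclic group generated by $\sigma$ if $n=3$ and by $\gamma$ if $n=2$. Then $\aut(G)=\inn(G)\Gamma$. For $\epsilon=1$ this is the standard description. For $\epsilon=-1$, conjugate $G$ to $\bG^{\sigma^a}$ by an element $g$ with $g^{-1}\sigma^a(g)=w_0$. The generator $\alpha$ of $\Gamma$ then changes by conjugation with $g\alpha(g)^{-1}$, which is fixed by $\sigma^a$. The Schur multiplier of $G$ is trivial when $q\geq4$.

\subsection{Lusztig Series and Blocks}

Let $G^*$ be the finite dual group, inside $\bG^*=SO_{2n+1}$. A semisimple $s\in G^*$ has odd order, so $C_{\bG^*}(s)$ is a Levi subgroup. Let $\bM(s)\leq\bG$ be an $F$-stable Levi subgroup dual to it, and let $\hat s$ be the linear character of $M(s):=\bM(s)^F$ given by $s$. We use four standard facts.

\begin{itemize}
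\item[(J1)] The map $\psi\mapsto\chi_{s,\psi}:=\pm R_{\bM(s)}^\bG(\hat s\psi)$ is a bijection from the unipotent characters of $M(s)$ to the Lusztig series $\E(G,s)$. It multiplies degrees by $|G:M(s)|_{2'}$, so $d(\chi_{s,\psi})=d(\psi)$ \cite[13.25, 13.30]{DM}. The series determines $(\bM(s),\hat s)$ up to $G$-conjugacy. Hence an element of $\Gamma$ stabilizing the series can be adjusted by an inner automorphism to fix this pair, and it then permutes the $\chi_{s,\psi}$ as it permutes the $\psi$ (see also \cite[Theorem 3.1]{CS13}).

\item[(J2)] Let $s$ be an $\ell'$-element. The union $\E_\ell(G,s)$ of the series $\E(G,st)$, over the $\ell$-elements $t\in C_{G^*}(s)$, is a union of blocks \cite[Th\'eor\`eme 2.2]{BM}. The set $\E(G,s)$ is a basic set for it: the restrictions of its members to $\ell$-regular elements form a $\mathbb Z$-basis for the Brauer characters of these blocks \cite[Theorem 5.1]{GH}. Two characters $\chi_{s,\psi}$ and $\chi_{s,\psi'}$ lie in the same block exactly when $\psi$ and $\psi'$ do \cite[Th\'eor\`eme 2.3]{Br}.

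\item[(J3)] Let $Q\leq G$ be an abelian $\ell$-subgroup, so that $\bL=C_\bG(Q)$ is a Levi subgroup. If a block $e$ of $\bL^F$ lies in $\E_\ell(\bL^F,s)$, then $e^G$ lies in $\E_\ell(G,s)$. This is \cite[Th\'eor\`eme 3.2]{BM}, applied to successive generators of $Q$.

\item[(J4)] The unipotent characters of $M(s)$ are products of those of its simple factors. For the factors that will occur, Table \ref{tab:unip} gives their degrees \cite[\S13.8]{Ca}. Those in the principal block are the ones whose degree, as a polynomial in $q$, does not vanish at $\epsilon$ (\cite[Theorem 4.4]{CE} and \cite{BMM}).
\end{itemize}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Unipotent degrees, with $j\in\{1,4\}$ and $k\in\{2,3\}$}\label{tab:unip}
\begin{tabular}{|c|l|l|l|}
\hline
Factor & In the principal block & Weyl group & Other blocks\\
\hline
$SL_2(q)$ & $1,\ q$ & $1,1$ & \\
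\hline
$SL_3^\epsilon(q)$ & $1,\ q^3,\ q(q+\epsilon)$ & $1,1,2$ & \\
\hline
$Sp_4(q)$ & $1,\ q^4,\ \frac12q(q^2+1)$ twice, $\frac12q(q+\epsilon)^2$ & $1,1,1,1,2$ & $\frac12q(q-\epsilon)^2$\\
\hline
$Sp_6(q)$ & $1,\ q^9,\ \frac12q^j(q^2+1)(q^2-\epsilon q+1)$ & $1,1,1,1$ & $\frac12q^j(q-\epsilon)(q^3-\epsilon)$\\
 & $\frac12q^j(q+\epsilon)(q^3+\epsilon)$ & $2,2$ & \\
 & $\frac12q^j(q^2+1)(q^2+\epsilon q+1),\ q^k(q^4+q^2+1)$ & $3,3,3,3$ & \\
\hline
\end{tabular}
\end{table}

The third column lists the character degrees of the Weyl group of the factor. Since $q\equiv\epsilon\pmod\ell$, it agrees with the second column modulo $\ell$ up to signs, and the degrees in the last column are divisible by $\ell$. For $q\geq4$, the only repeated degree within a factor is $\frac12q(q^2+1)$. The two characters of this degree are told apart by the two classes of maximal parabolic subgroups of $Sp_4(q)$: each of the two permutation characters contains exactly one of them, and not the same one.

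\section{Noncyclic Radical Subgroups of $Sp_6(2^a)$ and $Sp_4(2^a)$}\label{sec:rad}

We define $F$-stable Levi subgroups $\bL_i\supseteq\bT$ and subgroups $W_i\leq W$ as follows, where $i=1,2$ occur only for $n=3$.
\[
\begin{array}{c|l|l|l}
i&\bL_i&Z(\bL_i)&W_i\\ \hline
0&\bT&\{(x_1,\dots,x_n)\}&W\\
1&GL_1\times GL_1\times Sp_2&\{(x,y,1)\}&C_2\wr\Sym_2\\
2&GL_1\times GL_2&\{(x,y,y)\}&\langle(e_1\,f_1),\ (e_2\,f_3)(e_3\,f_2)\rangle
\end{array}
\]
Put $Z_i=Z(\bL_i)^F$, $Q_i=O_\ell(Z_i)$ and $K_i=[\bL_i,\bL_i]^F$. Thus $K_0=1$ and $K_1\cong K_2\cong SL_2(q)$. The eigenspaces of $Q_i$ show that $C_\bG(Q_i)=\bL_i$ and $N_\bG(\bL_i)=\bL_i\rtimes W_i$. The group $W_i$ centralizes $K_i$; for $i=2$ this is because, in characteristic $2$, the inverse transpose on $SL_2$ is conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:N}
L_i:=C_G(Q_i)=Z_i\times K_i,\qquad N_i:=N_G(Q_i)=(Z_i\rtimes W_i)\times K_i .
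\end{equation}
All of these groups are $\Gamma$-stable.

Since $|G|_\ell=|T|_\ell|W|_\ell$, the group $Q_0$ is a Sylow subgroup unless $\ell=n=3$. In that case let $c=(e_1\,e_2\,e_3)(f_1\,f_2\,f_3)$, and let $h=(1,\omega,\omega^2)\in T$ with $\omega$ of order $3$. Put
\[Y=\{(y,y,y)\in T\}=Y_3\times Y_{3'},\qquad P=Q_0\langle c\rangle,\qquad R=Y_3\langle h,c\rangle .\]
Then $P$ is a Sylow $3$-subgroup, and $P$ and $R$ are $\Gamma$-stable. Every nontrivial element of $Y$ has the same centralizer $X\cong GL_3^\epsilon(q)$ in $G$. This group contains $P$, has center $Y$, and acts faithfully on $\langle e_1,e_2,e_3\rangle$.

\begin{proposition}\label{prop:rad}
A noncyclic radical $\ell$-subgroup $Q$ of $G$ is conjugate to some $Q_i$, or else $\ell=n=3$ and $Q$ is conjugate to $P$ or $R$. When $\ell=n=3$, the subgroup $Q_0$ is characteristic in $P$, we have $C_G(P)=C_G(R)=Y$, and
\[N_G(P)/P\cong(Y_{3'}\rtimes\langle w_0\rangle)\times\Sym_2,\qquad N_G(R)/R\cong Y_{3'}\rtimes GL_2(3).\]
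Here $SL_2(3)$ centralizes $Y_{3'}$, while $w_0$ and the elements of determinant $-1$ invert it.
\end{proposition}

\begin{proof}
(1) Let $Q$ be abelian. Suppose that some $x\in Q$ has an eigenvalue $t$ with $t^{q-\epsilon}\neq1$. Since $\epsilon q\equiv1\pmod\ell$, the orbit of $t$ under $t\mapsto t^{\epsilon q}$ has length divisible by $\ell$ and does not contain $t^{-1}$. So $x$ has at least $2\ell$ distinct eigenvalues. This forces $\ell=n=3$, and $C_G(x)$ is then a cyclic torus of order $q^3-\epsilon$, which cannot contain $Q$.

Thus $Q$ has exponent dividing $q-\epsilon$. Decomposing the natural module into eigenspaces shows that $Q$ is $\bG$-conjugate to a subgroup of $T$, and that $C_\bG(Q)\cong Sp_{2m}\times\prod_{j=1}^rGL_{k_j}$. This centralizer is connected, so by Lang's theorem we may assume $Q\leq T$. As $Q$ is noncyclic, $r\geq2$, and after conjugating in $W$ we have $C_\bG(Q)=\bL_i$ for some $i$. Then $Q\leq Q_i\unlhd N_G(Q)$, so $Q=Q_i$.

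(2) Let $Q$ be nonabelian, so that $\ell=n=3$ and we may assume $Q\leq P$. Any nonabelian subgroup of $P$ is irreducible on $\langle e_1,e_2,e_3\rangle$. Its center therefore lies in $Y$, so its centralizer lies in $X$ and equals $Y$. Since $Q$ is radical, $Z(Q)=Y_3$.

The subgroup $V=Q\cap T$ has index $3$ in $Q$. Its characters on $e_1,e_2,e_3$ are permuted cyclically by $Q$ and are not all equal, so they are distinct. As $Y_3\leq V$, this gives $C_G(V)=T$. If $V$ is characteristic in $Q$, then $N_G(Q)$ normalizes $Q_0$, so $N_{Q_0}(Q)\leq O_3(N_G(Q))=Q$. Then $Q$ is self-normalizing in $QQ_0=P$, and so $Q=P$.

Otherwise an automorphism of $Q$ moves $V$ to some $V'\neq V$. Then $V\cap V'\leq Z(Q)$, so $|V:Y_3|=3$. In particular this does not happen for $Q=P$, where $|Q_0:Y_3|\geq9$. Now $c$ centralizes $V/Y_3$, so each $(t_1,t_2,t_3)\in V$ has $t_1/t_2=t_2/t_3=t_3/t_1$. Hence $V=Y_3\times\langle h\rangle$. The image of $h$ in $V'$ has order $3$ and lies outside $T$, so $Q$ contains an element $tc$ of order $3$ with $t\in T$. This means $t_1t_2t_3=1$, so $tc$ is $T$-conjugate to $c$, and $Q$ is conjugate to $R$.

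(3) Since $Q_0$ is characteristic in $P$, the group $N_G(P)/Q_0$ is the normalizer of $\langle c\rangle$ in $T_{3'}\rtimes W$. This is $Y_{3'}\rtimes(\langle w_0\rangle\times\Sym_3)$, which gives the first quotient.

Since $\epsilon=(-1)^a$, the group $X$ contains the group $U=GU_3(2)\cong3^{1+2}\rtimes SL_2(3)$ of unitary matrices over $\F_4$, and $O_3(U)=\langle h,c\rangle$. The element $w_0$ normalizes $U$, fixes $c$ and inverts $h$. So $U\langle w_0\rangle$ induces all of $GL_2(3)$ on $R/Y_3\cong C_3^2$. An element of $N_G(R)$ acting trivially on $R/Y_3$ fixes $[h,c]\in Y$, so it centralizes $Y$. It multiplies $h$ and $c$ by central elements of order at most $3$, and these nine automorphisms of $R$ are inner. Hence $N_G(R)=YU\langle w_0\rangle$, which gives the second quotient.
\end{proof}

\section{Characters of the Normalizers and the Map $\Omega$}\label{sec:map}

\subsection{$Q=Q_i$}

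Let $\Lambda_i$ be the set of characters $\lambda=\theta\times\kappa$ of $L_i$ with $\theta\in\irr(Z_i)$ and $\kappa\in\dz(K_i)$. For $i=1,2$, the characters $\kappa$ are those of degree $q-\epsilon$ (there are none if $q=2$). Let $W_\theta$ be the stabilizer of $\theta$ in $W_i$, and extend $\theta$ to $Z_i\rtimes W_\theta$ by making it trivial on $W_\theta$. By \eqref{eq:N} and Clifford theory, $\irr(N_i|\lambda)$ consists of the distinct characters
\[[\lambda,\eta]:=\ind_{Z_iW_\theta}^{Z_iW_i}(\theta\eta)\times\kappa,\qquad\eta\in\irr(W_\theta),\]
and
\begin{equation}\label{eq:dlocal}
d([\lambda,\eta])=|Q_i|\,|W_\theta|_\ell/\eta(1)_\ell .
\end{equation}

Let $s(\lambda)\in L_i^*\leq G^*$ label the Lusztig series of $\lambda$. A semisimple class of $G^*$ is determined by its eigenvalues $1,s_1^{\pm1},\dots,s_n^{\pm1}$, which we record as $(s_1,\dots,s_n)$. Duality identifies $\theta$ with an element $(x_1,\dots,x_n)$, $(x,y,1)$ or $(x,y,y)$ of $Z(\bL_i^*)$, with entries of order dividing $q-\epsilon$. For $i=1,2$, the character $\kappa$ corresponds to a pair $\beta^{\pm1}$ with $\beta^{q+\epsilon}=1\neq\beta$. For $i=0,1,2$ respectively, we then have
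\begin{equation}\label{eq:s}
s(\lambda)=(x_1,\dots,x_n),\qquad(x,y,\beta),\qquad(x,y\beta,y\beta^{-1}).
\end{equation}
In particular the $\ell'$-part of $s(\theta\times\kappa)$ is $s(\theta_{\ell'}\times\kappa)$.

\begin{lemma}\label{lem:labels}
Let $\lambda=\theta\times\kappa\in\Lambda_i$ and $s=s(\lambda)$.
\begin{itemize}
\item[(a)] The $G^*$-class of $s$ determines, and is determined by, $i$ and the $N_i$-orbit of $\lambda$.
\item[(b)] The Weyl group of $\bM(s)$ is isomorphic to $W_\theta$, the simple factors of $M(s)$ appear in Table \ref{tab:unip}, and $|M(s)|_\ell=|Q_i|\,|W_\theta|_\ell$.
\item[(c)] Suppose that $\theta$ has $\ell'$-order, and let $t\in C_{G^*}(s)$ be an $\ell$-element with $|M(st)|_\ell=|M(s)|_\ell$. Then $st$ is conjugate to $s(\theta\tau\times\kappa)$ for some $\tau\in\irr(Z_i)$ of $\ell$-power order.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The integers $q-\epsilon$ and $q+\epsilon$ are coprime. So $i$ is the number of entries in \eqref{eq:s} whose order does not divide $q-\epsilon$. Splitting each eigenvalue into its parts of order dividing $q-\epsilon$ and $q+\epsilon$ recovers the $W_i$-orbit of $\theta$ and the pair $\beta^{\pm1}$. The converse is clear.

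(b) Let $i=0$ or $1$. If $m$ entries of $s$ equal $1$, they contribute $Sp_{2m}(q)$ to $M(s)$ and $C_2\wr\Sym_m$ to $W_\theta$. A maximal set of $k$ nontrivial entries of $\theta$ that agree up to inversion contributes $GL_k^\epsilon(q)$ and $\Sym_k$. The entry $\beta$ contributes only a torus of order $q+\epsilon$.

Let $i=2$. The first entry contributes $Sp_2(q)$ and $C_2$ if $x=1$, and a torus of order $q-\epsilon$ otherwise. The other two entries contribute $GL_2^{-\epsilon}(q)$ and $C_2$ if $y=1$, and a torus of order $q^2-1$ otherwise. In all cases the order formula follows, since $|Sp_{2k}(q)|_\ell=|GL_k^\epsilon(q)|_\ell=\big((q-\epsilon)^kk!\big)_\ell$ and $|GL_2^{-\epsilon}(q)|_\ell=(q-\epsilon)_\ell$.

(c) The element $t$ centralizes a Sylow $\ell$-subgroup of $C_{G^*}(s)$. After conjugating in $C_{G^*}(s)$, we may assume that this Sylow subgroup contains $Q_i^*:=O_\ell(Z(\bL_i^*)\cap G^*)$. Then $t\in C_{G^*}(Q_i^*)=L_i^*$. By \eqref{eq:s}, $C_{L_i^*}(s)$ is a torus of order $|Z_i|$ or $|Z_i|(q+\epsilon)$, so its Sylow $\ell$-subgroup is $Q_i^*$. Hence $t\in Q_i^*$, and we take $\tau$ dual to $t$.
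\end{proof}

By part (b) and (J4), for one $\lambda$ in each $N_i$-orbit we can choose a bijection $\eta\mapsto\psi_\eta$ from $\irr(W_\theta)$ to the unipotent characters in the principal block of $M(s(\lambda))$, such that
\begin{equation}\label{eq:cong}
\psi_\eta(1)\equiv\pm\eta(1)\pmod\ell .
\end{equation}
We define
\[\Omega\colon\bigsqcup_i\irr(N_i|\Lambda_i)\longrightarrow\irr(G),\qquad[\lambda,\eta]\longmapsto\chi_{s(\lambda),\psi_\eta}.\]
This map is injective by part (a). By (J1) and part (b),
\begin{equation}\label{eq:dglobal}
d(\Omega[\lambda,\eta])=|Q_i|\,|W_\theta|_\ell/\psi_\eta(1)_\ell .
\end{equation}

\subsection{$Q=P$ and $Q=R$}

\begin{lemma}\label{lem:PR}
Let $\ell=n=3$ and $\nu\in\irr(Y_{3'})$. The numbers of defect-zero characters of $N_G(P)/P$ and of $N_G(R)/R$ lying over $\nu$ are $2$ and $1$ if $\nu\neq1$, and $4$ and $2$ if $\nu=1$. Each of these characters is fixed by the stabilizer of $\{\nu,\nu^{-1}\}$ in $\Gamma$.
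\end{lemma}

\begin{proof}
We use Proposition \ref{prop:rad}. For $P$ the count is immediate, and the characters are fixed because $\Gamma$ centralizes $\langle w_0\rangle\times\Sym_2\leq W$. For $R$ and $\nu\neq1$, the inertia group is $Y_{3'}\times SL_2(3)$, and $SL_2(3)$ has a single defect-zero character. For $R$ and $\nu=1$, we obtain the two characters of degree $3$ of $GL_2(3)$. Exactly one of them has trivial determinant, so no automorphism interchanges them.
\end{proof}

\section{The Groups are Good}\label{sec:good}

We first show that $\Omega$ respects automorphisms, blocks and height zero. We then compare Brauer characters with weights and deduce Theorem \ref{thm:main}.

\begin{proposition}\label{prop:equiv}
The map $\Omega$ can be chosen to be $\Gamma$-equivariant. For $n=3$, the stabilizer in $\Gamma$ of each set $\irr(N_i|\lambda)$ acts trivially on that set.
\end{proposition}

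\begin{proof}
If $q=2$, all automorphisms of $G$ are inner and there is nothing to prove, so let $q\geq4$. The virtual character $R_{\bL_i}^\bG(\lambda)$ is a nonzero combination of members of $\E(G,s(\lambda))$. Hence $\alpha\in\Gamma$ maps this series to $\E(G,s(\lambda^\alpha))$. By Lemma \ref{lem:labels}(a), the sets $\irr(N_i|\lambda)$ and $\E(G,s(\lambda))$ have the same stabilizer $\Delta$ in $\Gamma$. It suffices to make $\Omega$ commute with $\Delta$ on $\irr(N_i|\lambda)$, since we can then transport the choice along each $\Gamma$-orbit.

Let $\alpha\in\Delta$, and choose $w\in W_i$ such that $\alpha w$ fixes $\lambda$. Then $\alpha w$ normalizes $W_\theta$, and $[\lambda,\eta]^\alpha=[\lambda,\eta^{\alpha w}]$.

(1) Let $n=3$. Then $\alpha$ centralizes $W$, so $\eta^{\alpha w}=\eta^w$. Clearly $\eta^w=\eta$ if $W_\theta$ is trivial, $C_2$, $\Sym_3$ or $W$. Otherwise $W_\theta$ has type $A_1\times A_1$ or $B_2$. Its two classes of reflections then have different cycle types on the basis, so $w$ preserves each of them and again $\eta^w=\eta$.

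On the global side, $\alpha$ preserves root lengths. If $\bM(s(\lambda))$ has two simple factors, then one has long roots and the other short roots, so they are not interchanged. Nor are the two classes of maximal parabolic subgroups of a factor $Sp_4(q)$. By (J1) and the remarks after Table \ref{tab:unip}, $\alpha$ fixes every member of $\E(G,s(\lambda))$. So any choice of $\eta\mapsto\psi_\eta$ will do.

(2) Let $n=2$. If $\theta\neq1$, then $|W_\theta|\leq2$ and the members of the series have distinct degrees, so $\Delta$ again acts trivially on both sides. If $\theta=1$, then $\gamma$ interchanges two linear characters of $W$ and fixes its other three characters. It also interchanges the two unipotent characters of degree $\frac12q(q^2+1)$ and fixes the others. We match these two pairs, as \eqref{eq:cong} allows.
\end{proof}

Fix such an $\Omega$. Let $\Lambda_i'$ consist of those $\theta\times\kappa\in\Lambda_i$ for which $\theta$ has $\ell'$-order. For $\lambda=\theta\times\kappa\in\Lambda_i'$, the block $\bl(\lambda)$ of $L_i$ consists of the characters $\theta\tau\times\kappa$ with $\tau$ of $\ell$-power order. Since $L_i=C_G(Q_i)$, it is covered by a unique block of $N_i$, namely $\bl(\lambda)^{N_i}$ \cite[Corollary 9.21]{Nav}. We put
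\[b(\lambda):=\bl(\lambda)^{N_i},\qquad B(\lambda):=\bl(\chi_{s(\lambda),1}).\]
Thus the characters of $b(\lambda)$ are the $[\theta\tau\times\kappa,\eta]$. Note that $W_{\theta\tau}\leq W_\theta$, because $\theta$ is the $\ell'$-part of $\theta\tau$. By (J2) and Lemma \ref{lem:labels}(a), the block $B(\lambda)$ determines $i$ and the orbit of $\lambda$.

\begin{proposition}\label{prop:blocks}
\leavevmode
\begin{itemize}
\item[(a)] Let $\lambda=\theta\times\kappa\in\Lambda_i'$ and $s=s(\lambda)$. Then $b(\lambda)^G=B(\lambda)$, and
\[\irr_0(B(\lambda))=\{\chi\in\E_\ell(G,s): d(\chi)=|M(s)|_\ell\}.\]
Both blocks have defect group $Q_i$ if $\ell\nmid|W_\theta|$, and $P$ otherwise.
\item[(b)] Let $\ell=n=3$. Each $\nu\in\irr(Y_{3'})$ extends to a unique $c$-invariant $\theta\in\Lambda_0'$, and the weights $(P,\mu)$ and $(R,\mu)$ with $\mu$ over $\nu$ belong to $B(\theta)$.
\item[(c)] Every noncyclic block of $G$ is of the form $B(\lambda)$.
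\end{itemize}
\end{proposition}

\begin{proof}
(a) By (J2), all degrees in a block of $\E_\ell(G,s)$ are integer combinations of the degrees of its members $\chi_{s,\psi}$. So the order of its defect groups is the largest value of $|M(s)|_\ell/\psi(1)_\ell$ over these members. This is $|M(s)|_\ell$ for $B(\lambda)$. It is smaller for every other block, by (J2) and the last column of Table \ref{tab:unip}. This proves the description of $\irr_0(B(\lambda))$.

By \eqref{eq:dlocal}, the defect groups of $b(\lambda)$ have order $|Q_i||W_\theta|_\ell=|M(s)|_\ell$. The block $b(\lambda)^G=\bl(\lambda)^G$ lies in $\E_\ell(G,s)$ by (J3), and block induction does not decrease the defect. So it is $B(\lambda)$. Finally, $\ell$ divides $|W_\theta|$ only if $\ell=n=3$ and $i=0$, and then $|M(s)|_\ell=|P|$.

(b) The $c$-invariant characters of $T$ have the form $\theta=\theta_1\times\theta_1\times\theta_1$, and they restrict to $Y$ as $\theta_1^3$. This gives the first claim. Let $\K$ be a conjugacy class of $G$. By \cite[Theorem 4.14]{Nav}, the central characters of $b(\theta)^G$ and $\bl(\mu)^G$ send $\K^+$ to $\theta((\K\cap T)^+)^\ast$ and $\theta((\K\cap Y)^+)^\ast$ respectively. These values are equal, since $Y=C_T(c)$ and each $\langle c\rangle$-orbit of length $3$ contributes zero.

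(c) A block with noncyclic defect group $D$ has a weight $(D,\mu)$. By Proposition \ref{prop:rad}, we may assume that $D$ is $Q_i$, $P$ or $R$. By \eqref{eq:N} and \eqref{eq:dlocal},
\begin{equation}\label{eq:dz}
\dz(N_i/Q_i)=\{[\lambda,\eta]:\lambda=\theta\times\kappa\in\Lambda_i',\ \eta\in\dz(W_\theta)\}.
\end{equation}
So the claim follows from (a) and (b).
\end{proof}

\begin{proposition}\label{prop:ht0}
For $\lambda\in\Lambda_i'$, the map $\Omega$ restricts to a bijection $\irr_0(b(\lambda))\to\irr_0(B(\lambda))$.
\end{proposition}

\begin{proof}
Write $\lambda=\theta\times\kappa$ and $s=s(\lambda)$. Let $\chi'=[\theta\tau\times\kappa,\eta]$ lie in $b(\lambda)$, so that $\Omega\chi'\in\E_\ell(G,s)$. By \eqref{eq:dlocal}, \eqref{eq:cong} and \eqref{eq:dglobal}, each of $d(\chi')$ and $d(\Omega\chi')$ equals $|M(s)|_\ell$ exactly when $\ell$ divides neither $|W_\theta:W_{\theta\tau}|$ nor $\eta(1)$. By Proposition \ref{prop:blocks}(a), $\chi'$ therefore has height zero if and only if $\Omega\chi'\in\irr_0(B(\lambda))$.

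For surjectivity, let $\chi_{st,\psi}\in\irr_0(B(\lambda))$, so that $|M(st)|_\ell/\psi(1)_\ell=|M(s)|_\ell$. As $|M(st)|$ divides $|M(s)|$, we get $|M(st)|_\ell=|M(s)|_\ell$ and $\ell\nmid\psi(1)$. By Lemma \ref{lem:labels}(c), we may take $st=s(\theta\tau\times\kappa)$. By Table \ref{tab:unip}, $\psi$ lies in the principal block, so it is one of the $\psi_\eta$.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $B$ be a noncyclic block of $G$. Then $\ibr(B)$ and the set of classes of weights of $B$ are isomorphic $\Gamma_B$-sets.
\end{proposition}

\begin{proof}
Write $B=B(\lambda)$ with $\lambda=\theta\times\kappa\in\Lambda_i'$. Then $\Gamma_B$ is the stabilizer of $\irr(N_i|\lambda)$, and we compare both sets with this one.

By (J2), $\Omega$ maps $\irr(N_i|\lambda)$ onto $\irr(B)\cap\E(G,s(\lambda))$, which is a basic set for $B$. This basic set and $\ibr(B)$ give two bases of the same space, each permuted by $\Gamma_B$. So every element of $\Gamma_B$ has equally many fixed points on the two. As $\Gamma_B$ is cyclic, it follows that $\ibr(B)\cong\irr(N_i|\lambda)$.

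By Lemma \ref{lem:cycwt}, the weights of $B$ have noncyclic radical subgroups. They are therefore given by \eqref{eq:dz} and Proposition \ref{prop:blocks}. If $\ell\nmid|W_\theta|$, their classes are exactly the pairs $(Q_i,\mu)$ with $\mu\in\irr(N_i|\lambda)$, and we are done.

Otherwise $\ell=n=3$, $i=0$, and we may take $\theta$ to be $c$-invariant. If $\theta\neq1$, then $W_\theta=\Sym_3$, and by Lemma \ref{lem:PR} the subgroups $Q_0,P,R$ carry $0+2+1=3$ weights of $B$. If $\theta=1$, then $W_\theta=W$, and they carry $4+4+2=10$. In both cases the total is $|\irr(W_\theta)|$. By Lemma \ref{lem:PR} and Proposition \ref{prop:equiv}, $\Gamma_B$ acts trivially on these weights and on $\irr(N_i|\lambda)$.
\end{proof}

It remains to supply the extensions. One lemma does this for both conditions.

\begin{lemma}\label{lem:ext}
Let $S$ be a nonabelian simple group with trivial Schur multiplier and cyclic $\out(S)$, and let $Q$ be an $\ell$-subgroup. Let $\chi$ and $\chi'$ be irreducible characters of $S$ and $N_S(Q)$, both ordinary or both Brauer, with $\bl(\chi')^S=\bl(\chi)$. Suppose that every automorphism fixing $\chi$ can be adjusted by an inner automorphism to fix $Q$ and $\chi'$. Then $\chi$ and $\chi'$ are compatible.
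\end{lemma}

\begin{proof}
Let $A=\aut(S)_\chi$ and $H=N_A(Q)$. Then $A=SH$ and $H$ fixes $\chi'$. Since $A/S$ is cyclic, $\chi'$ has an extension $\wt\chi'$ to $H$. For $S\leq J\leq A$, let $B_J=\bl(\wt\chi'|_{H\cap J})^J$, which is defined by \cite[Theorem 4.14]{Nav}.

If $S\leq I\leq J$, then $B_J$ covers $B_I$. Indeed, let $\K\subseteq I$ be a class of $J$. The central characters of both blocks send $\K^+$ to the scalar, taken in characteristic $\ell$, by which $(\K\cap H)^+$ acts in a representation affording $\wt\chi'$. So \cite[Theorem 9.5]{Nav} applies.

Let $A_0/S$ be the Hall $\ell'$-subgroup of $A/S$. As $B_{A_0}$ covers $\bl(\chi)$, it contains a character over $\chi$ \cite[Theorem 9.4]{Nav}. Because $A/S$ is cyclic, this character is the restriction of an extension $\wt\chi$ of $\chi$ to $A$. Given $J$, put $I=J\cap A_0$. The block $B_{A_0}$ covers both $B_I$ and the $A$-invariant block $\bl(\wt\chi|_I)$, so these two are equal. Since $J/I$ is an $\ell$-group, only one block of $J$ covers $B_I$ \cite[Corollary 9.6]{Nav}. Hence $\bl(\wt\chi|_J)=B_J$.
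\end{proof}

\begin{theorem}\label{thm:generic}
For even $q\geq4$, the groups $Sp_6(q)$ and $Sp_4(q)$ satisfy \textup{(AM)} and \textup{(AW)} at every odd prime $\ell$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:cyclic}, we need only treat noncyclic blocks, so $\ell\mid q-\epsilon$ for some sign $\epsilon$. Proposition \ref{prop:weights}, applied to one block in each $\Gamma$-orbit, gives the bijection for (AW).

For (AM), we may assume by Proposition \ref{prop:blocks} that $D=Q_i$, or that $D=P$ and $i=0$. In either case $Q_i$ is characteristic in $D$, and we take $Q=Q_i$. By Brauer's first main theorem, block induction is a bijection between the blocks of $N_i$ and of $G$ with defect group $D$. So Propositions \ref{prop:blocks} and \ref{prop:ht0} show that $\Omega$ gives a bijection $\irr_0(N_i|D)\to\irr_0(G|D)$ that respects block induction. It is equivariant, because every automorphism stabilizing $Q_i$ is induced by $N_i\Gamma$.

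For both bijections, equivariance gives the hypothesis of Lemma \ref{lem:ext}, so corresponding characters are compatible.
\end{proof}

We finish with the two groups that have exceptional Schur multipliers. From now on $G$ is the universal covering group of $S$. If $D$ is a Sylow $\ell$-subgroup of $G$, then $O_\ell(Z(G))\leq[D,D]$ by transfer. So the characters of $G$ and of $N_G(D)$ of $\ell'$-degree are trivial on $O_\ell(Z(G))$.

\begin{theorem}\label{thm:S62}
The group $S=Sp_6(2)$ satisfies \textup{(AM)} at every prime and \textup{(AW)} at every odd prime.
\end{theorem}

\begin{proof}
Here $G=2.S$ and $\out(S)=1$. We may take $A=\ov G$, so it is enough to count characters and weights block by block. Theorem \ref{thm:cyclic} covers $\ell=5,7$.

(1) Let $\ell=2$. Only the principal block has noncentral defect groups, and $S$ has $16$ characters of odd degree \cite{Atlas}. A Sylow $2$-subgroup of $S$ is a Borel subgroup, so it is self-normalizing. It is the semidirect product of the symmetric $3\times3$ matrices $(x_{jk})$ over $\F_2$ with the upper unitriangular group $D_8$. The invariant linear forms on the first factor are spanned by $x_{33}$ and $x_{22}+x_{23}$. So the Sylow subgroup has $4\cdot4=16$ linear characters, as required.

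(2) Let $\ell=3$, so $\epsilon=-1$. The blocks of $S$ are covered by Theorem \ref{thm:cyclic} and Propositions \ref{prop:blocks}--\ref{prop:weights}, which allow $q=2$. The faithful characters of $G$ form a single block, with six irreducible Brauer characters \cite{ModAtlas}. Nine of them have degree prime to $3$, namely $8,64,64,112,112,280,448,512,560$. Let $\zeta$ be the nontrivial character of $Z(G)$. We count local characters over $\zeta$, using the notation of Section \ref{sec:rad} for subgroups of $S$ and identifying $3$-subgroups of $S$ with their lifts.

We have $Y_{3'}=1$ and $N_S(P)\leq N_S(Y)=X\langle w_0\rangle=N_S(R)$. The Sylow $2$-subgroups of $N_S(R)$ are those of $GL_2(3)$. They are semidihedral and so have trivial Schur multiplier. Hence $\zeta$ extends to a linear character of $N_G(R)$ \cite[Theorem 6.26]{Is}, which we may take of $2$-power order. Multiplying by it shows that the counts over $\zeta$ for $P$ and $R$ are the same as in $S$. By Lemma \ref{lem:PR}, this gives $4+2=6$ weights. It also gives nine characters of $N_G(P)$ of $3'$-degree, because $N_S(P)/[P,P]\cong\Sym_3\times\Sym_3$.

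It remains to show that no other weights lie over $\zeta$. Cyclic subgroups are excluded by Lemma \ref{lem:cycwt}, and $Q_1,Q_2$ are not radical since $SL_2(2)\cong\Sym_3$. For $Q_0=T$, the quotient $N_G(Q_0)/Q_0$ is isomorphic to the preimage $\wt W$ of $W$ in $G$.

Recall that $S$ is the rotation subgroup of the Weyl group of type $E_7$, with the transvections corresponding to the negatives of the reflections \cite{Atlas}. The commuting transvections $(e_1\,f_1)$ and $(e_2\,f_2)$ correspond to orthogonal roots. For a suitable orthonormal basis, they lift to the anticommuting elements $v_2v_3\cdots v_7$ and $v_1v_3\cdots v_7$ of $\mathrm{Spin}_7(\mathbb R)$. So the preimage of $S$ in the spin group is nonsplit, and it is $G$.

Let $H\leq\wt W$ be the preimage of $C_2\wr C_3$. An irreducible character of $H$ over $\zeta$ has even degree, because of the anticommuting pair. The square of its degree is at most $|H:Z(G)|=24$, so the degree is $2$ or $4$. As $|\wt W:H|=2$, no irreducible character of $\wt W$ over $\zeta$ has degree divisible by $3$. Thus $Q_0$ carries no weight over $\zeta$.
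\end{proof}

\begin{theorem}\label{thm:A6}
The group $S=A_6$ satisfies \textup{(AM)} at every prime.
\end{theorem}

\begin{proof}
Here $G=6.S$. Theorem \ref{thm:cyclic} covers $\ell=5$, so let $\ell\in\{2,3\}$. The only noncentral defect groups are the Sylow subgroups $D$ \cite{ModAtlas}, and we take $Q=D$. Write $\out(S)=\{1,2_1,2_2,2_3\}$ as in \cite{Atlas}. On $S=PSL_2(9)$, the classes $2_1$ and $2_2$ are the field and diagonal automorphisms, and both invert $O_3(Z(G))$.

(1) The following table sorts the characters of $\ell'$-degree by the order of their central character and by their stabilizer in $\out(S)$.
\[
\begin{array}{c|c|c|l|l}
\ell&\text{Order}&\text{Stabilizer}&\text{Degrees for }G&\text{Degrees for }N_G(D)\\ \hline
2&1&\out(S)&1,9&1,1\\
&1&\langle2_1\rangle&5,5&1,1\\
&3&\langle2_3\rangle&9,9,15,15&1,1,1,1\\
&3&1&3,3,3,3&1,1,1,1\\ \hline
3&1&\out(S)&1,10&1,1\\
&1&\langle2_1\rangle&5,5&4,4\\
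&1&\langle2_2\rangle&8,8&1,1\\
&2&\langle2_1\rangle&4,4&4,4\\
&2&\langle2_2\rangle&8,8,10,10&1,1,1,1
\end{array}
\]
The column for $G$ is read from \cite{Atlas}. For $\ell=2$, the local characters are the linear characters of $D_8\times C_3$. The normalizer of $D_8$ in $\aut(S)$ is $C_8\rtimes\aut(C_8)$, whose derived group is the subgroup $C_4$ of $D_8$. So the two characters of $D_8/C_4$ extend to this normalizer. The other two linear characters of $D_8$ are fixed by $2_1$ and interchanged by $2_2$.

For $\ell=3$, the local characters are those of the Borel subgroup $\F_9\rtimes\F_9^\times$ of $SL_2(9)$. Its eight linear characters are fixed by $2_2$ and cubed by $2_1$. Over each central character it has two characters of degree $4$, which are fixed by $2_1$ and interchanged by $2_2$.

This proves the last column. Matching orbits row by row gives an equivariant bijection $\chi\mapsto\chi'$ that preserves central characters and pairs the two trivial characters.

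(2) We check (C1) and (C2). If the stabilizer has order at most $2$, take for $A$ the group $\ov G$ or the appropriate group $S.2_1$, $S.2_2$, $3.S.2_3$, $2.S.2_1$ or $2.S.2_2$ of \cite{Atlas}. Then $Z(A)=Z(\ov G)$, and both characters extend since $A/\ov G$ is cyclic. The trivial character and the character of degree $9$ extend to $A=\aut(S)$, which is doubly transitive on the projective line. Their partners extend by (1).

There remains the invariant character $\chi$ of degree $10$ for $\ell=3$. Its two extensions to $PGL_2(9)$ are induced from characters of order $8$ of a Borel subgroup, and they are interchanged by the field automorphism. So $\chi$ does not extend to $\aut(S)$. Its partner $\chi'$ is the character of order $2$ of $N_S(\ov D)/\ov D\cong C_4$. This $C_4$ is the derived group of $N_{\aut(S)}(\ov D)/\ov D\cong\Gamma L_1(9)$, so $\chi'$ does not extend either.

Both obstructions are therefore the unique nontrivial class in $H^2(\out(S),\mathbb C^\times)\cong C_2$, which is given by a central extension $D_8\to\out(S)$. Let $A$ be the fiber product of $\aut(S)$ and $D_8$ over $\out(S)$. Then $C_A(S)=Z(A)$ has order $2$, and both characters have extensions lying over its nontrivial character.

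(3) Condition (C3) now holds automatically. For both primes, the centralizer in $\aut(S)$ of a Sylow $\ell$-subgroup of $S$ is an $\ell$-group. So $C_J(\ov D)$ is the direct product of an $\ell$-group and $J\cap Z(A)$. By \cite[Corollary 9.21]{Nav}, a block of $N_J(\ov D)$ is then determined by the character of $J\cap Z(A)$ below it. The block of $\wt\chi|_J$ has a defect group containing $\ov D$, so it is induced from a block of $N_J(\ov D)$ \cite[Theorems 4.14 and 9.26]{Nav}. That block lies over the same character of $J\cap Z(A)$ as $\wt\chi$, so by (C2) it contains $\wt\chi'|_{N_J(\ov D)}$. The same argument, applied to $G$ and $O_{\ell'}(Z(G))$, gives $\bl(\chi')^G=\bl(\chi)$.
\end{proof}

Together, Theorems \ref{thm:generic}, \ref{thm:S62} and \ref{thm:A6} give every assertion of Theorem \ref{thm:main}.

\end{document}
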